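\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ap}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Uniform-in-time nonlocal approximation of Fokker--Planck equations: arbitrary kernels, nonlinear drifts and degenerate diffusion}
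\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We replace the diffusion in a Fokker--Planck equation on $\R^d$ by a rescaled convolution operator. The drift is nonlinear, the diffusion may be degenerate, and the kernel is any centered probability measure with the right covariance, for instance a finite sum of Dirac masses. We prove that H\"ormander's condition, irreducibility of the local equation and a Lyapunov function give exponential convergence to equilibrium in weighted total variation, with constants independent of the scaling. Solutions converge to those of the local equation uniformly in time. For polynomial drifts and kernels with all moments we obtain the optimal order of convergence, even for measure initial data. The kinetic Fokker--Planck equation with a nonconvex potential is included. The smoothing comes from an integration by parts in the jump times, and a topological argument shows that confinement always supplies the nondegeneracy it needs.
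\end{abstract}

\tableofcontents

\section{Introduction}

We study the equation
\begin{equation}\label{NLFP}\tag{NLFP}
\partial_t u=\frac1{\e^2}(J_\e*u-u)-\dv(bu)=:L_\e u
\end{equation}
on $\R^d$, where $b$ is a smooth vector field and $\e\in(0,1]$. We fix $1\le m\le d$ and identify $\R^m$ with the span of the coordinate vectors $e_1,\dots,e_m$. The kernel $J$ is a Borel probability measure on $\R^m$ with
\begin{equation}\label{eq:J}
\int z\,J(\mathrm dz)=0,\qquad \int z_iz_j\,J(\mathrm dz)=2\delta_{ij}\quad(i,j\le m),
\end{equation}
and $J_\e$ is its image under $z\mapsto\e z$. Up to a linear change of variables, this covers every centered probability measure with finite second moment other than $\delta_0$. The formal limit as $\e\to0$ is
\begin{equation}\label{FP}\tag{FP}
\partial_tu=\sum_{j=1}^m\partial_j^2u-\dv(bu)=:L_0u.
\end{equation}

Ca\~nizo and Tassi \cite{CT} treated the case $m=d$, $b(x)=-x$, with $J\in L^p$ for some $p>1$. They obtained a rate of relaxation independent of $\e$, and deduced that smooth solutions converge uniformly in time. Their purpose was to find a method for nonlocal-to-local limits that does not need an explicit Fourier solution, and they point out two limits of their argument. It requires the equation for the characteristics to be linear. It also excludes kernels such as a sum of two Dirac masses, for which the nonlocal operator is a finite difference Laplacian. We remove both restrictions, together with the ellipticity of the limit.

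For an atomic kernel it is not clear at first that such a result should hold. If $b=0$, the solution starting from a Dirac mass is singular with respect to the heat kernel for every $t$ and every $\e$. All the smoothing must therefore come from the interaction between the jumps and the drift, and it must survive as the jumps shrink to zero.

\paragraph{Summary of main results}

We write $S^\e_t$, $\e\in[0,1]$, for the semigroups of \eqref{NLFP} and \eqref{FP} on finite signed measures. The total variation norm is $\|\mu\|=\int|\mu|$, which is the $L^1$ norm on functions. We set $\|\mu\|_V=\int V|\mu|$ and $\|\mu\|_k=\int\ap x^k|\mu|$, where $\ap x=(1+|x|^2)^{1/2}$.

Let $\B_r$ be the set of vector fields obtained from $\partial_1b,\dots,\partial_mb$ by at most $r$ of the operations
\[
W\mapsto[e_j,W]=\partial_jW\quad(j\le m),\qquad W\mapsto[b,W]=DW\,b-Db\,W,
\]
and let $\B=\bigcup_r\B_r$. Our hypotheses are the following.
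\begin{enumerate}
\item[(H1)] \emph{H\"ormander's condition.} For every $x$, the vectors $e_1,\dots,e_m$ and $W(x)$, $W\in\B$, span $\R^d$.
\item[(H2)] \emph{Irreducibility.} There is $t_1>0$ such that $S^0_{t_1}\delta_x$ has full support for every $x$.
\item[(H3)] \emph{Confinement.} There are $K,\lambda>0$ and a $C^2$ function $V\ge1$, tending to $+\infty$ at infinity, such that $L_\e^*V\le K-\lambda V$ for all $\e\in[0,1]$.
\end{enumerate}
Here $L_\e^*$ is the formal adjoint of $L_\e$. These are the usual hypotheses for proving ergodicity of the \emph{local} equation; compare \cite{MSH}. The first two do not involve $J$ and are automatic if $m=d$. In the third, the kernel enters in practice only through its moments (see Section~\ref{sec:examples}).

\begin{theorem}[Uniform spectral gap]\label{thm:gap}
Assume \eqref{eq:J} and (H1)--(H3). There exist $\e_0,\gamma,C>0$ such that for every $\e\in[0,\e_0]$ the equation has a unique probability equilibrium $F_\e$, with $\|F_\e\|_V<\infty$, and
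\begin{equation}\label{eq:gap}
\|S^\e_t\mu\|_V\le Ce^{-\gamma t}\|\mu\|_V\qquad\text{for all $t\ge0$ and all $\mu$ of zero mass.}
\end{equation}
\end{theorem}

No regularity of $J$ and no growth condition on $b$ are assumed. The theorem depends on the topology of $\R^d$: it is false for the kinetic Fokker--Planck equation on a torus (Remark~\ref{rem:torus}).

To treat singular initial data we use a condition stronger than (H1):
\begin{enumerate}
\item[(B)] For every $x$, the vectors $W(x)$, $W\in\B$, span $\R^d$ by themselves.
\end{enumerate}
For analytic drifts it turns out to be no restriction.

\begin{theorem}[Nonlocal-to-local limit]\label{thm:limit}
Assume \eqref{eq:J} and (H1)--(H3).
\begin{enumerate}[(i)]
\item As $\e\to0$ we have $\|F_\e-F_0\|\to0$, and $\sup_{t\ge0}\|S^\e_tu_0-S^0_tu_0\|\to0$ for every $u_0\in L^1$.
\item If $b$ is real analytic, then (B) holds.
\item If (B) holds, then $\sup_{t\ge t_0}\|S^\e_t\mu-S^0_t\mu\|\to0$ for every finite measure $\mu$ and every $t_0>0$. Moreover, if the local equation satisfies \eqref{eq:gap} with rate $\gamma_0$, then Theorem~\ref{thm:gap} holds with any rate $\gamma<\min\{\gamma_0,\lambda\}$.
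\end{enumerate}
\end{theorem}

For an order of convergence we need a quantitative form of (B):
\begin{enumerate}
\item[(P)] There are $r,N\ge1$ and $c>0$ such that, for all $x,p\in\R^d$ and all multi-indices $\alpha$,
\[
|\partial^\alpha b(x)|\le C_\alpha\ap x^N,\qquad \sum_{W\in\B_r}|p\cdot W(x)|\ge c\ap x^{-N}|p|.
\]
\end{enumerate}

\begin{theorem}[Optimal order]\label{thm:rate}
Let $J$ satisfy \eqref{eq:J} and have moments of all orders. Set $q=2$ if its third moments vanish, and $q=1$ otherwise. Assume (H1) and (H2), and assume that for each $k$ condition (H3) holds with a function $V_k\ge\ap x^k$ of polynomial growth. Suppose that $b$ is polynomial, or that it satisfies (P). Then for all $k\ge0$ and $t_0>0$ there are $k'$ and $C$ such that
\[
\sup_{t\ge t_0}\|S^\e_t\mu-S^0_t\mu\|_k\le C\e^q\|\mu\|_{k'}\qquad\text{for all measures $\mu$ and all $\e\in(0,1]$.}
\]
In particular $\|F_\e-F_0\|_k\le C\e^q$ for small $\e$.
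\end{theorem}

The exponent $q$ cannot be improved (Remark~\ref{rem:sharp}). The generality has a cost in comparison with \cite{CT}. Theorem~\ref{thm:gap} concerns small $\e$ and its constants come from compactness arguments, while Theorem~\ref{thm:rate} asks for more moments of $J$.

\paragraph{Strategy of the proof}

Equation \eqref{NLFP} describes a particle which follows $b$ and makes jumps $\e z_i$ at Poisson times $t_i$. Take a function $h$ vanishing at both ends of $[0,T]$, and move each $t_i$ earlier at speed $\frac\e2z_i\cdot h(t_i)$. This changes the law of the jumps at a rate bounded independently of $\e$. By a law of large numbers, it acts on the final position almost as if $h$ were added to the noise. We obtain an approximate integration by parts formula, whose error involves the gradient of the test function. Positivity and the weak $(1,1)$ bound for singular integrals turn it into a total variation estimate.

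This construction cannot change the sum of the jumps, so it misses any quantity that only records that sum. We show that if some direction were missed along all paths, there would be a closed one-form whose primitive performs a Brownian motion with drift. On $\R^d$ this contradicts confinement, and Theorem~\ref{thm:gap} then follows from Harris's theorem.

For Theorem~\ref{thm:rate} we first prove convergence at a very small algebraic rate. The semigroup property then improves any such rate to the optimal one.

\paragraph{Previous literature and related results}

Spectral gaps uniform in $\e$ were obtained for the linear drift by Mischler and Tristani \cite{MT}, who mention kinetic equations as a more challenging target for this kind of analysis, and then in \cite{CT}. The Wild sum method has since been applied to heavy-tailed kernels \cite{Tassi} and to diffusive limits of linear kinetic equations \cite{CMT}. Porretta \cite{Porretta} treats general confining drifts with a nondegenerate local or fractional diffusion. Minorization conditions uniform in the step size are proved in \cite{DEMS} for discretizations of Langevin dynamics with Gaussian noise.

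Total variation convergence to nonlinear diffusions on bounded time intervals is known for Markov chains \cite{KM,BR}, including under H\"ormander's condition \cite{Rey}, and for small jumps \cite{BQ}. These works require an absolutely continuous component in the law of the increments, which provides the smoothing. We know of no earlier result of this kind for atomic kernels and nonlinear drifts.

Several of our tools have a history. Integration by parts in the jump times goes back to Carlen and Pardoux \cite{CP}. For a \emph{fixed} singular L\'evy noise, regularization by the drift and its consequences for ergodicity were developed by Nourdin and Simon \cite{NS} and Kulik \cite{Kulik1,Kulik2}; our concern is what remains of it in the diffusive limit. Lemma~\ref{lem:allard} is a version of Allard's strong constancy lemma \cite{Allard}; see also \cite{DR} and the quantitative results in \cite{BW}. Proposition~\ref{prop:nondeg} follows the induction on brackets of \cite{Norris}, in a pathwise form similar to \cite{HP}. The stability of the rate is an argument of Keller--Liverani type \cite{KL}. Section~\ref{sec:order} uses interpolation in the spirit of \cite{BC}, and smoothing at either end of the time interval as in \cite{BR}.

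\paragraph{Structure of the paper}

Section~\ref{sec:rep} recalls the stochastic representation. Section~\ref{sec:asym} proves Theorem~\ref{thm:gap}, and Section~\ref{sec:conv} proves Theorems~\ref{thm:limit} and~\ref{thm:rate}. Section~\ref{sec:examples} contains examples and counterexamples.

\section{Representation of the solution}\label{sec:rep}

For a bounded measurable path $w\colon[0,T]\to\R^m$, consider
\begin{equation}\label{eq:X}
X_t=x+\int_0^tb(X_s)\dd s+w_t .
\end{equation}
For $\e>0$ let $(t_i,z_i)$ be a Poisson point process of intensity $\e^{-2}\mathrm dt\,J(\mathrm dz)$, and put $Z^\e_t=\e\sum_{t_i\le t}z_i$. Let $Z^0$ be $\sqrt2$ times a standard Brownian motion in $\R^m$. Then $S^\e_t\delta_x$ is the law of $X_t$ when $w=Z^\e$. The dual semigroup is $P^\e_tf(x)=\E f(X_t)$.

Assume (H3). It gives $b\cdot\nabla V\le K+V$, so the flow of $b$ exists for all positive times and defines a strongly continuous transport semigroup on $L^1$. Expanding in the number of jumps gives the Wild sum for its perturbation by the bounded operator $u\mapsto\e^{-2}(J_\e*u-u)$. Thus $S^\e_tu_0$ is the mild solution of \eqref{NLFP}.

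For every $\e\in[0,1]$, Dynkin's formula for $V$, stopped on leaving a ball, shows that $X$ does not explode and that
\begin{gather}
\|S^\e_t\mu\|_V\le e^{-\lambda t}\|\mu\|_V+\frac K\lambda(1-e^{-\lambda t})\|\mu\|,\label{eq:lyap}\\
\Prob\Big(\sup_{t\le T}|X_t|\ge R\Big)\le\frac{V(x)+KT}{\inf_{|y|\ge R}V(y)}.\label{eq:exit}
\end{gather}
If we change $b$ outside the ball $B_R$, then $S^\e_t\delta_x$, $t\le T$, changes in norm by at most twice the right-hand side of \eqref{eq:exit}. This will let us work with compactly supported drifts.

Finally, $Z^\e\to Z^0$ in law by the functional central limit theorem. By Skorokhod's representation theorem, along any sequence $\e\to0$ we may assume that
\begin{equation}\label{eq:coupling}
Z^\e\to Z^0\quad\text{uniformly on $[0,T]$, almost surely.}
\end{equation}
If the starting points converge too, then so do the solutions of \eqref{eq:X}, uniformly on $[0,T]$.

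\section{Asymptotic behavior}\label{sec:asym}

\subsection{Harris's theorem}

We use the following form of the theorem; see \cite{HM} and \cite[Theorem 3.2]{CM}.

\begin{theorem}\label{thm:harris}
Let $(S_t)$ be a Markov semigroup satisfying \eqref{eq:lyap}. Suppose that, for some $T^*,c>0$ and $A>2K/\lambda$,
\begin{equation}\label{eq:harris}
\|S_{T^*}(\delta_x-\delta_y)\|\le2-c\qquad\text{whenever }V(x)+V(y)\le A.
\end{equation}
Then there is a unique invariant probability measure, its $V$-norm is finite, and \eqref{eq:gap} holds with constants depending only on $K,\lambda,T^*,c,A$.
\end{theorem}

(By Markov's inequality, \eqref{eq:harris} implies the local coupling condition of \cite{CM} at any level below $A/2$.) Our task is to prove \eqref{eq:harris} uniformly in $\e$.

\subsection{Integration by parts in the jump times}\label{sec:ibp}

In this subsection and the next, $b\in C_c^\infty$ and (H1)--(H3) are not assumed. For later use we keep track of constants. Fix $T>0$, an integer $r\ge0$, and $\Lambda\ge2$ such that
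\begin{equation}\label{eq:Lambda}
\max\big\{\|b\|_{C^{r+4}},\ T,\ 1/T,\ e^{T\|Db\|_\infty}\big\}\le\Lambda.
\end{equation}
We write $A\lesssim B$ if $A\le C\Lambda^CB$, with $C$ depending only on $d$, $r$ and $J$.

Let $Y_s$ be the Jacobian of the flow of \eqref{eq:X} from time $s$ to time $T$:
\[
\dot Y_s=-Y_sDb(X_s),\qquad Y_T=\mathrm{Id}.
\]
Then $|Y_s|,|Y_s^{-1}|\le\Lambda$. For two paths $w,w'$ and the same $x$, Gronwall's lemma gives
\begin{equation}\label{eq:L1}
\|(X-w)-(X'-w')\|_\infty+\|X-X'\|_{L^1(0,T)}+\|Y-Y'\|_\infty\lesssim\|w-w'\|_{L^1(0,T)}.
\end{equation}

For $n\ge2$ let $\mathcal H_n$ be the set of hat functions
\[
h(s)=(1-|ns/T-i|)_+\,e_j,\qquad 1\le i<n,\quad 1\le j\le m.
\]
Let $M$ be the matrix with columns $M_h=\int_0^TY_sDb(X_s)h(s)\dd s$, $h\in\mathcal H_n$, and set
\[
\sigma_n=\min_{|\xi|=1}|M^\top\xi|,\qquad \chi_n=\min\{1,(n^2\sigma_n-1)_+\}.
\]
These are continuous functions of $(x,w)$. Taking $w=Z^\e$, we define a measure $0\le\nu_n^{\e,x}\le S^\e_T\delta_x$ by
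\[
\int f\dd\nu_n^{\e,x}=\E[\chi_nf(X_T)].
\]
We also set $\omega(\e)=\int|z|^2\min\{1,\e|z|\}\,J(\mathrm dz)$, which tends to $0$ with $\e$.

\begin{proposition}\label{prop:ibp}
For $\e\in[0,1]$ and $f\in C_c^\infty(\R^d)$,
\[
\Big|\int\nabla f\dd\nu_n^{\e,x}\Big|\lesssim n^6\big(\|f\|_\infty+\omega(\e)^{1/2}\|\nabla f\|_\infty\big).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:coupling} it is enough to consider $\e>0$.

\emph{Step 1: the formula.} Label the jumps in $[0,T]$ in random order. Given their number and the $z_i$, the times $t_i$ are independent and uniform on $[0,T]$. For $h\in\mathcal H_n$ and a functional $F$ which is Lipschitz in these times, put
\[
D_hF=-\frac\e2\sum_i\big(z_i\cdot h(t_i)\big)\,\partial_{t_i}F,\qquad I_h=\frac\e2\sum_iz_i\cdot h'(t_i).
\]
Since $h(0)=h(T)=0$, integration by parts in each $t_i$ gives
\begin{equation}\label{eq:ibp}
\E[D_hF]=\E[FI_h]
\end{equation}
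whenever $F$ is bounded and $D_hF$ is integrable. By \eqref{eq:J}, $\E I_h^2=\frac12\int|h'|^2=n/T$.

Moving $t_i$ by $\tau$ changes $Z^\e$ by $\e|z_i||\tau|$ in $L^1(0,T)$. Hence, if $F$ is a function of $w$ with Lipschitz constant $L$ for the $L^1$ norm,
\begin{equation}\label{eq:DF}
\E|D_hF|\le\frac L2\,\E\sum_i\e^2|z_i|^2=mTL .
\end{equation}

\emph{Step 2: the derivative of the endpoint.} Since $Z^\e_T$ does not depend on the times, \eqref{eq:L1} shows that $X_T$ is Lipschitz in them. When the times are distinct, delaying the $i$-th jump by $\tau$ makes the particle spend an extra time $\tau$ with its velocity before the jump instead of its velocity after it. Thus
\[
\partial_{t_i}X_T=-Y_{t_i}\big(b(X_{t_i-}+\e z_i)-b(X_{t_i-})\big).
\]
Define
\[
a_s(z)=\tfrac12\,(z\cdot h(s))\,Y_0^{-1}Y_sDb(X_{s-})z .
\]
This process is predictable, because $Y_0^{-1}Y_s$ is the inverse of the Jacobian from $0$ to $s$. It satisfies $|a_s(z)|\lesssim|z|^2$. Taylor's formula gives
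\[
\E\Big|D_hX_T-Y_0\,\e^2\sum_ia_{t_i}(z_i)\Big|\lesssim\E\sum_i\e^2|z_i|^2\min\{1,\e|z_i|\}=T\omega(\e).
\]
By \eqref{eq:J}, the compensator of $\e^2\sum_ia_{t_i}(z_i)$ is $\int_0^T\!\int a_s(z)J(\mathrm dz)\dd s=Y_0^{-1}M_h$. In the compensated sum, the part with $\e|z|\le1$ has second moment $\lesssim\int_{\e|z|\le1}\e^2|z|^4J(\mathrm dz)\le\omega(\e)$. The other part has first absolute moment $\lesssim\int_{\e|z|>1}|z|^2J(\mathrm dz)\le\omega(\e)$. As $\omega\le2m$, we conclude that
\begin{equation}\label{eq:LLN}
\E|D_hX_T-M_h|\lesssim\omega(\e)^{1/2}.
\end{equation}

\emph{Step 3: inversion.} Let $G=\chi_nM^\top(MM^\top)^{-1}$, extended by zero where $\chi_n=0$, and call its rows $G_h\in\R^d$. Then $MG=\chi_n\mathrm{Id}$. The pseudoinverse $M^\top(MM^\top)^{-1}$ has norm $\sigma_n^{-1}$, and its derivative with respect to $M$ has norm at most $2\sigma_n^{-2}$. So $|G|\le n^2$, and $G$ is $3n^4$-Lipschitz in $M$. By \eqref{eq:L1} and \eqref{eq:DF}, $\E|D_hG_h|\lesssim n^5$.

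We have $\chi_n\nabla f(X_T)=\sum_h(\nabla f(X_T)\cdot M_h)G_h$. Using \eqref{eq:ibp} with $F=f(X_T)G_h$,
\[
\E[\chi_n\nabla f(X_T)]=\sum_h\E\big[f(X_T)(G_hI_h-D_hG_h)\big]+\sum_h\E\big[\big(\nabla f(X_T)\cdot(M_h-D_hX_T)\big)G_h\big].
\]
Each sum has fewer than $mn$ terms, and the result follows from \eqref{eq:LLN}.
\end{proof}

\subsection{A central limit theorem in total variation}

Let $Q_\eta=e^{\eta^2\Delta}$ denote Gaussian mollification on $\R^d$ at scale $\eta$. The following lemma uses positivity to dispose of the gradient term in Proposition~\ref{prop:ibp}.

\begin{lemma}\label{lem:allard}
Let $\nu\ge0$ have mass at most $1$. Suppose that, for some $x\in\R^d$, $K_1\ge1$ and $\kappa\ge0$, we have $\int|y-x|\,\nu(\mathrm dy)\le K_1$ and
\[
\Big|\int\nabla f\dd\nu\Big|\le K_1\|f\|_\infty+\kappa\|\nabla f\|_\infty\qquad\text{for all }f\in C_c^\infty.
\]
Then $\|\nu-Q_\eta\nu\|\le C_d\big(K_1\eta+\kappa\log(1/\eta)\big)$ for $0<\eta\le1/2$.
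\end{lemma}

\begin{proof}
We may assume $\kappa>0$. The Hahn--Banach theorem, applied on the space of pairs $(f,\nabla f)$, gives measures $\mu_i,\mu_{ij}$ with
\[
\partial_i\nu=\mu_i+\sum_j\partial_j\mu_{ij},\qquad\|\mu_i\|\le K_1,\qquad\|\mu_{ij}\|\le\kappa.
\]
By mollifying at an arbitrarily small scale and using the lower semicontinuity of the norm, we may take all these measures to be smooth functions in $L^1\cap L^2$. Then $Q_\eta\nu-\nu=\int_0^{\eta^2}e^{s\Delta}\Delta\nu\dd s=g_1+g_2$, where
\[
g_1=\sum_i\int_0^{\eta^2}\partial_ie^{s\Delta}\mu_i\dd s,\qquad g_2=\sum_{i,j}\partial_i\partial_j\Delta^{-1}(Q_\eta\mu_{ij}-\mu_{ij}).
\]
We have $\|g_1\|\le CK_1\eta$. The operators $\partial_i\partial_j\Delta^{-1}$ are of weak type $(1,1)$ \cite[Chapter II]{Stein}, so $|\{|g_2|>s\}|\le C\kappa/s$ for all $s>0$.

Since $\nu\ge0$ and $Q_\eta$ preserves mass,
\[
\tfrac12\|Q_\eta\nu-\nu\|=\int(Q_\eta\nu-\nu)_+\le\|g_1\|+\int\min\{Q_\eta\nu,|g_2|\}.
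\]
The mass of $Q_\eta\nu$ outside the ball of center $x$ and radius $1/\eta$ is at most $CK_1\eta$. Since $Q_\eta\nu\le\eta^{-d}$, the part of the last integral over that ball is at most
\[
C\int_0^{\eta^{-d}}\min\Big\{\eta^{-d},\frac\kappa s\Big\}\dd s\le C\eta+C\kappa\log(1/\eta),
\]
as one sees by splitting at $s=\eta^{d+1}$.
\end{proof}

Since $\E|X_T-x|\lesssim1$, the lemma and Proposition~\ref{prop:ibp} give
\begin{equation}\label{eq:smooth}
\|(1-Q_\eta)\nu_n^{\e,x}\|\lesssim n^6\big(\eta+\omega(\e)^{1/2}\log(1/\eta)\big),\qquad \e\in[0,1],\quad 0<\eta\le\tfrac12 .
\end{equation}

\begin{corollary}\label{cor:clt}
We have $\nu_n^{0,x}\in L^1$, and $\|\nu_n^{\e,y}-\nu_n^{0,x}\|\to0$ as $(\e,y)\to(0,x)$ in $[0,1]\times\R^d$.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:smooth} with $\e=0$. For fixed $\eta$, the map $y\mapsto Q_\eta\delta_y$ is continuous in $L^1$. So \eqref{eq:coupling} and dominated convergence give $\|Q_\eta(\nu_n^{\e,y}-\nu_n^{0,x})\|\to0$. By \eqref{eq:smooth}, $\limsup\|\nu_n^{\e,y}-\nu_n^{0,x}\|\lesssim n^6\eta$, and $\eta$ is arbitrary.
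\end{proof}

\subsection{Confinement implies nondegeneracy}

We must still show that $\nu_n^{0,x}\neq0$ for suitable $T$ and $n$. We return to the original drift and assume (H1)--(H3).

A \emph{trajectory} is a solution, on a compact time interval, of $\dot x=b(x)+a(t)$ with $a$ piecewise constant and $\R^m$-valued. By (H2), and by piecewise linear approximation of $w$ in \eqref{eq:X}, the endpoints of the trajectories starting from any given point are dense in $\R^d$. We transport covectors along trajectories by $\dot p=-Db(x)^\top p$. For any smooth vector field $W$,
\begin{equation}\label{eq:transport}
\frac{\mathrm d}{\mathrm dt}\,p\cdot W(x)=p\cdot\Big([b,W]+\sum_{j\le m}a_j\partial_jW\Big)(x);\qquad\text{in particular}\quad\dot p_j=-p\cdot\partial_jb(x).
\end{equation}
Write $\pi p=(p_1,\dots,p_m)$. Let $\I(x)$ be the space of covectors $p$ for which $\pi p(t)$ stays constant along every trajectory starting from $x$.

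\begin{proposition}\label{prop:inert}
$\I(x)=\{0\}$ for every $x$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\I$ is a smooth vector bundle.} Since trajectories can be concatenated, transport along a trajectory from $x$ to $y$ maps $\I(x)$ injectively into $\I(y)$, and it preserves $\pi p$.

The space $\I(x)$ is the common kernel of the linear forms $p\mapsto p_j(t)-p_j(0)$, indexed by controls, times and $j\le m$. Each form depends smoothly on the starting point near $x$. Choose $d-\dim\I(x)$ independent ones. At nearby points $y$ they remain independent, and their common kernel contains $\I(y)$. So $\dim\I$ is upper semicontinuous, and the set where it is minimal is open. This set can be reached from every point, and $\dim\I$ does not decrease along trajectories. Hence $\dim\I$ is constant. It follows that $\I(y)$ equals the common kernel above, and so depends smoothly on $y$.

\emph{Step 2: an invariant one-form.} Consider the smooth vector fields annihilated by $\I(y)$ at every $y$. By \eqref{eq:transport}, this class contains $\partial_1b,\dots,\partial_mb$ and is stable under the operations defining $\B$. So it contains $\B$, and (H1) shows that $\pi$ is injective on $\I(y)$. The subspace $\pi\I(y)\subset\R^m$ therefore depends continuously on $y$. It is constant along trajectories, hence independent of $y$.

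Suppose it contains a vector $c\ne0$, and let $\theta(y)$ be the element of $\I(y)$ with $\pi\theta(y)=c$. Then $\theta$ is a smooth one-form, invariant under the flow of $b+a$ for every $a\in\R^m$. Its Lie derivatives along $b,e_1,\dots,e_m$ vanish, and hence so do those along all $W\in\B$.

\emph{Step 3: contradiction.} For $W\in\B\cup\{e_1,\dots,e_m\}$, the function $\theta(W)$ is constant. Cartan's formula
\[
\mathcal L_W\theta=\iota_W\mathrm d\theta+\mathrm d(\theta(W))
\]
gives $\iota_W\mathrm d\theta=0$, and so $\mathrm d\theta=0$ by (H1). The same formula with $W=b$ now shows that $\theta(b)$ is a constant $c_0$. As $\R^d$ is simply connected, $\theta=\mathrm d\varphi$ for a smooth function $\varphi$, with $b\cdot\nabla\varphi=c_0$ and $\partial_j\varphi=c_j$ for $j\le m$. For the diffusion, It\^o's formula gives
\[
\varphi(X_t)=\varphi(x)+c_0t+c\cdot Z^0_t.
\]
This is a Gaussian variable of variance $2|c|^2t$. But the laws of $X_t$, $t\ge0$, are tight by \eqref{eq:lyap}, and so are those of $\varphi(X_t)$. This is a contradiction.
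\end{proof}

\begin{corollary}\label{cor:path}
From every point there starts a trajectory along which no nonzero covector has $\pi p(t)$ constant. If $b$ is real analytic, then (B) holds.
\end{corollary}

\begin{proof}
Take any trajectory, and consider the space of initial covectors for which $\pi p$ is constant along it. If this space contains some $p\ne0$, apply Proposition~\ref{prop:inert} to the transport of $p$ at the endpoint. This gives an extension of the trajectory for which the space is strictly smaller. After at most $d$ extensions it is trivial.

Now let $b$ be analytic, and suppose that $p\cdot W(x)=0$ for all $W\in\B$. Along an arc from $x$ with constant control, the functions $p(t)\cdot W(x(t))$, $W\in\B$, are analytic. By \eqref{eq:transport} all their derivatives vanish at the initial time, so they vanish on the arc. By induction they vanish along every trajectory from $x$. Taking $W=\partial_jb$, we find $p\in\I(x)=\{0\}$.
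\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}

Take a trajectory on $[0,T]$, starting from the origin, as in Corollary~\ref{cor:path}. It solves \eqref{eq:X} with $\bar w_t=\int_0^ta$. The transported covectors are $p(s)=Y_s^\top\xi$. So, by \eqref{eq:transport}, none of the functions
\[
s\mapsto\big(\xi\cdot Y_s\partial_jb(X_s)\big)_{j\le m},\qquad|\xi|=1,
\]
vanishes identically. They form a compact set in $C([0,T];\R^m)$, and the entries of $M^\top\xi$ are their integrals against the hat functions. Hence $\liminf_n n\sigma_n>0$. Fix $n$ with $\sigma_n>2n^{-2}$. Then $\chi_n=1$ for all $w$ in a uniform neighborhood of $\bar w$, and $Z^0$ lies in this neighborhood with some probability $c>0$.

Cut off $b$ outside a ball. Choose the ball large enough to contain the paths just considered, and to make the bound \eqref{eq:exit} at most $c/8$ for $|x|\le1$. For the truncated drift, $\nu_n^{0,0}$ has mass at least $c$. By Corollary~\ref{cor:clt}, the original semigroup then satisfies
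\[
\limsup_{(\e,x,y)\to0}\|S^\e_T(\delta_x-\delta_y)\|\le2-2c+4\cdot\frac c8.
\]
So there are $\e_0>0$ and an open neighborhood $\mathcal U$ of the origin such that $\|S^\e_T(\delta_x-\delta_y)\|\le2-c$ for $x,y\in\mathcal U$ and $0\le\e\le\e_0$.

Fix $A>2K/\lambda$. After decreasing $\e_0$, there is $c'>0$ such that $(S^\e_{t_1}\delta_x)(\mathcal U)\ge c'$ whenever $V(x)\le A$ and $\e\le\e_0$. Otherwise this probability would tend to zero along a sequence $(\e_i,x_i)\to(0,x)$, and \eqref{eq:coupling} with Fatou's lemma would contradict (H2). It follows that
\[
\|S^\e_{t_1+T}(\delta_x-\delta_y)\|\le2-c\,(c')^2\qquad\text{if }V(x)+V(y)\le A\text{ and }\e\le\e_0.
\]
Theorem~\ref{thm:harris} completes the proof.\qed

\section{Convergence to the local equation}\label{sec:conv}

\subsection{Quantitative nondegeneracy}

In this subsection we work again with $b\in C_c^\infty$ and the notation of Section~\ref{sec:ibp}. Besides \eqref{eq:Lambda}, we assume that the starting point $x$ satisfies
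\begin{equation}\label{eq:bracket}
\sum_{W\in\B_r}|p\cdot W(x)|\ge|p|/\Lambda\qquad\text{for all }p\in\R^d.
\end{equation}

\begin{proposition}\label{prop:nondeg}
Let $a=48^{-r}/2$. Suppose that $\e=0$, or that $J$ has a finite fourth moment and $\e\le n^{-1/2}$. Then $\Prob(\chi_n<1)\lesssim n^{-a}$.
\end{proposition}

\begin{proof}
Let $\Omega=\{\chi_n<1\}=\{\sigma_n<2n^{-2}\}$, and choose measurably a unit vector $\xi$ with $|M^\top\xi|=\sigma_n$. Set
\[
p_s=Y_s^\top\xi,\qquad\phi_W(s)=p_s\cdot W(X_s),\qquad\Theta(W)=\sup_{s\in[0,T]}\E\big[\mathbf 1_\Omega|\phi_W(s)|\big].
\]
The process $p_s$ is not adapted, so we use pathwise expansions. All the fields below satisfy $|\phi_W|\lesssim1$.

For $s,t\in[0,T]$ write $\zeta=Z^\e_t-Z^\e_s$ and $\varrho=|t-s|^{1/2}+\sup_u|Z^\e_u-Z^\e_s|$, where $u$ runs between $s$ and $t$. With constants as in $\lesssim$,
\[
X_t-X_s=\zeta+(t-s)b(X_s)+O(\varrho^3),\qquad p_t-p_s=-(t-s)Db(X_s)^\top p_s+O(\varrho^3).
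\]
Taylor's formula then gives
\begin{equation}\label{eq:taylor}
\phi_W(t)-\phi_W(s)=\sum_j\phi_{\partial_jW}(s)\zeta_j+\frac12\sum_{i,j}\phi_{\partial_i\partial_jW}(s)\zeta_i\zeta_j+(t-s)\phi_{[b,W]}(s)+O(\varrho^3).
\end{equation}
We also have $|\phi_W(t)-\phi_W(s)|\lesssim\varrho$. By Doob's inequality, $\E\varrho^2\le C|t-s|$, and $\E\varrho^4\le C|t-s|^2$ when $|t-s|\ge\e^2$.

\emph{Step 1: $\Theta(\partial_jb)\lesssim n^{-1/2}$.} Each $s$ lies in the support of a hat function, whose integral is $T/n$. On $\Omega$, the average of $\phi_{\partial_jb}$ weighted by that hat is at most $2/(nT)$ in absolute value. The expected distance between this average and $\phi_{\partial_jb}(s)$ is $\lesssim n^{-1/2}$.

\emph{Step 2: if $\Theta(W)\lesssim\ell$ with $\e\le\ell\le1$, then $\Theta(\partial_jW)\lesssim\ell^{1/4}$.} We may assume $m\ell\le T/2$, since otherwise the claim is trivial. Given $s$, choose a sign so that $s_i=s\pm i\ell\in[0,T]$ for $0\le i\le m$. Let $\Gamma$ be the $m\times m$ matrix with the independent rows $Z^\e_{s_i}-Z^\e_{s_{i-1}}$, and let $v=(\phi_{\partial_jW}(s))_{j\le m}$. Using \eqref{eq:taylor} with $t=s_1,\dots,s_m$,
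\[
\E[\mathbf 1_\Omega|\Gamma v|]\lesssim\Theta(W)+\ell\lesssim\ell .
\]
For a fixed unit vector $e\in\R^m$,
\[
\Prob\big(|e\cdot Z^\e_\ell|\le\sqrt m\,\ell^{3/4}\big)\le C(\ell^{1/4}+\e\ell^{-1/2})\le C\ell^{1/4}.
\]
This is clear if $\e=0$. If $\e>0$ it follows from the classical Berry--Esseen theorem, after splitting $Z^\e_\ell$ into $\lceil\ell/\e^2\rceil$ identically distributed increments.

If the least singular value of $\Gamma$ is below $\ell^{3/4}$, then some row lies within $\sqrt m\,\ell^{3/4}$ of the span of the others. By independence of the rows, this has probability at most $C\ell^{1/4}$. Therefore $\E[\mathbf 1_\Omega|v|]\lesssim\ell^{-3/4}\ell+\ell^{1/4}$, as claimed.

\emph{Step 3: under the same assumption, $\Theta([b,W])\lesssim\ell^{1/48}$.} Applying Step 2 twice gives $\Theta(\partial_i\partial_jW)\lesssim\ell^{1/16}$. We use \eqref{eq:taylor} with $|t-s|=\ell^{1/24}$, which we may again assume to be at most $T/2$. If $|\zeta|>1$, the terms containing $\zeta$ can be included in $O(\varrho^3)$. Hence
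\[
\ell^{1/24}\Theta([b,W])\lesssim\Theta(W)+\sum_j\Theta(\partial_jW)+\sum_{i,j}\Theta(\partial_i\partial_jW)+(\ell^{1/24})^{3/2}\lesssim\ell^{1/16}.
\]

By induction, $\Theta(W)\lesssim n^{-a}$ for all $W\in\B_r$. Since $|p_0|\ge1/\Lambda$, evaluating at $s=0$ and using \eqref{eq:bracket} gives $\Lambda^{-2}\Prob(\Omega)\le\sum_{W\in\B_r}\Theta(W)$.
\end{proof}

\begin{corollary}\label{cor:crude}
If $J$ has a finite fourth moment, then for $\e,\eta\in(0,1]$,
\[
\|(S^\e_T-S^0_T)\delta_x\|\lesssim\e^{a/28},\qquad\|(1-Q_\eta)S^0_T\delta_x\|+\|S^0_T(1-Q_\eta)\delta_x\|\lesssim\eta^{a/14}.
\]
\end{corollary}

\begin{proof}
Only small $\e$ and $\eta$ need to be considered. We have $\omega(\e)\le C\e$. For $0\le\e\le\eta^4$, we combine \eqref{eq:smooth} and Proposition~\ref{prop:nondeg} with $n=\lceil\eta^{-1/7}\rceil$ to get
\begin{equation}\label{eq:crude}
\|(1-Q_\eta)S^\e_T\delta_x\|\lesssim n^{-a}+n^6\eta\lesssim\eta^{a/7}.
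\end{equation}

Let $|f|\le1$ and $g=Q_\eta f$. Differentiating the flow gives $\|P^0_sg\|_{C^3}\lesssim\eta^{-3}$ for $s\le T$. By Duhamel's and Taylor's formulas,
\[
|(P^\e_T-P^0_T)g|=\Big|\int_0^TP^\e_{T-s}(L_\e^*-L_0^*)P^0_sg\dd s\Big|\lesssim\e\eta^{-3}.
\]
Thus $\|Q_\eta(S^\e_T-S^0_T)\delta_x\|\lesssim\e\eta^{-3}$. Taking $\eta=\e^{1/4}$ and using \eqref{eq:crude} for both semigroups gives the first estimate.

It remains to bound $\|S^0_T(1-Q_\eta)\delta_x\|$. If $|x-y|\le C^{-1}\Lambda^{-C}$ with $C$ large, then \eqref{eq:bracket} holds at $y$ with $2\Lambda$ in place of $\Lambda$. Solutions driven by the same noise end at distance at most $\Lambda|x-y|$. So \eqref{eq:crude} gives, for $\eta'\le1/2$,
\[
\|S^0_T(\delta_x-\delta_y)\|\lesssim(\eta')^{a/7}+|x-y|/\eta'.
\]
With $\eta'=|x-y|^{1/2}$ we obtain $\|S^0_T(\delta_x-\delta_y)\|\lesssim|x-y|^{a/14}$. For all other $y$ this bound is trivial. We conclude by averaging over $y$ with respect to $Q_\eta\delta_x$.
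\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

(i) The semigroups are contractions in total variation, so we may take $u_0\in C_c^\infty$. We first prove uniform convergence on a fixed interval $[0,T]$. By \eqref{eq:exit}, we may assume for this that $b\in C_c^\infty$. Then $S^\e_tu_0$ is the expectation of the push-forward of $u_0$ by the diffeomorphism $x\mapsto X_t$. Under \eqref{eq:coupling}, these diffeomorphisms and their inverses converge in $C^1$, uniformly for $t\le T$. The claim follows by dominated convergence.

For $t\ge T$ and $0\le\e\le\e_0$, Theorem~\ref{thm:gap} and \eqref{eq:lyap} give
\[
\|S^\e_tu_0-S^\e_Tu_0\|=\|S^\e_T(S^\e_{t-T}u_0-u_0)\|\le Ce^{-\gamma T}\|u_0\|_V .
\]
So the convergence is uniform on $[0,\infty)$. Taking $u_0$ to be a probability density and letting $t\to\infty$ gives $\|F_\e-F_0\|\to0$.

(ii) This is contained in Corollary~\ref{cor:path}.

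(iii) Fix $T>0$ and $x$, and cut off $b$ outside a large ball. By (B), conditions \eqref{eq:Lambda} and \eqref{eq:bracket} hold for some $r$ and $\Lambda$. Proposition~\ref{prop:nondeg} with $\e=0$ shows that the mass of $\nu_n^{0,x}$ tends to $1$ as $n\to\infty$. We apply Corollary~\ref{cor:clt}, let $n\to\infty$, and remove the cutoff by \eqref{eq:exit}. This gives
\begin{equation}\label{eq:joint}
S^0_T\delta_x\in L^1,\qquad\|S^\e_T\delta_y-S^0_T\delta_x\|\to0\quad\text{as }(\e,y)\to(0,x)\text{ with }\e\ge0.
\end{equation}
Hence $u_0:=S^0_{t_0}\mu\in L^1$ and $\|S^\e_{t_0}\mu-u_0\|\to0$. The first assertion now follows from (i).

By \eqref{eq:joint}, $\|(S^\e_T-S^0_T)\delta_x\|\to0$ locally uniformly in $x$. Since $V\to\infty$, it follows that $\sup_x\|(S^\e_T-S^0_T)\delta_x\|/V(x)\to0$. Let $\mu$ have zero mass and $\|\mu\|_V\le1$. For each integer $j$ we then have $\|S^\e_j\mu\|\le C_0e^{-\gamma_0j}+o(1)$, uniformly in $\mu$. Iterating \eqref{eq:lyap} over unit intervals gives, for each fixed $n$,
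\[
\|S^\e_n\mu\|_V\le e^{-\lambda n}+\frac{C_0K}\lambda\sum_{j=0}^{n-1}e^{-\lambda(n-1-j)}e^{-\gamma_0j}+o(1).
\]
If $\gamma<\min\{\gamma_0,\lambda\}$, we can choose $n$ and then $\e_0$ so that the right-hand side is at most $e^{-\gamma n}$ for $\e\le\e_0$. Iterating this bound, and using \eqref{eq:lyap} at intermediate times, gives \eqref{eq:gap}.\qed

\subsection{The optimal order}\label{sec:order}

We now assume the hypotheses of Theorem~\ref{thm:rate}. We first check that (P) holds when $b$ is polynomial. By Corollary~\ref{cor:path}, the determinants of $d$-tuples of fields in $\B$ have no common real zero. By Hilbert's basis theorem the same is true for some $\B_r$. So the polynomial matrix $\sum_{W\in\B_r}WW^\top$ has positive determinant everywhere. A positive polynomial on $\R^d$ is bounded below by $c\ap x^{-N}$ for some $c,N>0$ \cite[Appendix A.2]{Hormander}. The least eigenvalue of the matrix then has a lower bound of the same type, which gives (P).

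The following notation absorbs losses of moments. For a family of kernel operators $A$ on measures and of numbers $\kappa>0$, we write $A=\OO(\kappa)$ if for every $k$ there are $k'$ and $C$, uniform over the family, such that
\[
\|A\delta_x\|_k\le C\kappa\ap x^{k'}\qquad\text{for all }x.
\]
Then $\OO(\kappa)\OO(\kappa')=\OO(\kappa\kappa')$. By \eqref{eq:lyap} with the weights $V_k$, we have $S^\e_t=\OO(1)$ uniformly in $\e$ and $t$. Since $\|\mu\|_k^2\le\|\mu\|\|\mu\|_{2k}$,
\begin{equation}\label{eq:CS}
A=\OO(1)\ \text{ and }\ \|A\delta_x\|\le C\kappa^2\ap x^{C}\qquad\text{imply}\qquad A=\OO(\kappa).
\end{equation}
Put $E_t=S^\e_t-S^0_t$. We will use twice the identity
\begin{equation}\label{eq:telescope}
E_{n\tau}=\sum_{i=0}^{n-1}S^\e_{i\tau}\,E_\tau\,S^0_{(n-1-i)\tau}.
\end{equation}

Let $\Lambda$ be a large parameter, and set $T=1/\Lambda$ and $R=\Lambda^{1/(2N)}$. Fix $\psi\in C_c^\infty$ equal to $1$ on $B_2$, and let $\tilde b=\psi(\cdot/R)\,b$. By (P), $\|\tilde b\|_{C^j}\le C_j\Lambda^{1/2}$ for all $j$. For large $\Lambda$, the drift $\tilde b$ satisfies \eqref{eq:Lambda}, and it satisfies \eqref{eq:bracket} for $|x|\le R$.

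Let $\tilde S^\e$ be the solution operator at time $T$ for the drift $\tilde b$. It displaces points by at most $1+|Z^\e_T|$, so $\tilde S^\e=\OO(1)$. By \eqref{eq:exit} and \eqref{eq:CS},
\begin{equation}\label{eq:cut}
S^\e_T-\tilde S^\e=\OO(\Lambda^{-j})\qquad\text{for every }j.
\end{equation}
There is also $\beta\ge1$ such that, with $\eta=\Lambda^{-\beta}$ and for $\e\le\Lambda^{-\beta}$,
\begin{equation}\label{eq:three}
\tilde S^\e-\tilde S^0,\qquad(1-Q_\eta)\tilde S^0,\qquad\tilde S^0(1-Q_\eta)\qquad\text{are all }\OO(\Lambda^{-2}).
\end{equation}
Indeed, apply these operators to $\delta_x$. If $|x|\le R$ and $\beta$ is large, the results have norm at most $C\Lambda^{-4}$ by Corollary~\ref{cor:crude}. If $|x|>R$, they have norm at most $2\le2\Lambda^{-4}\ap x^{8N}$. So \eqref{eq:CS} applies.

In the next three lemmas, $t$ ranges over an arbitrary compact interval of $(0,\infty)$, on which the constants may depend.

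\begin{lemma}[A first rate]\label{lem:first}
$E_t=\OO(\e^{1/\beta})$.
\end{lemma}

\begin{proof}
We may assume that $\e$ is small. Choose $\Lambda\in[\frac12\e^{-1/\beta},\e^{-1/\beta}]$ such that $n=t\Lambda$ is an integer. By \eqref{eq:cut} and \eqref{eq:three}, $E_T=\OO(\Lambda^{-2})$. Then \eqref{eq:telescope} gives $E_t=\OO(\Lambda^{-1})$.
\end{proof}

We next need H\"ormander's theorem for \eqref{FP} with polynomial control at infinity. We include a proof, since it follows quickly from \eqref{eq:three}. Write $\|u\|_{j,k}=\sum_{|\alpha|\le j}\|\partial^\alpha u\|_k$.

\begin{lemma}[Regularity of the local equation]\label{lem:reg}
For all $j,k$ there are $k',C$ such that, for all $x$ and all measurable $f$ with $|f|\le\ap\cdot^k$,
\[
\|S^0_t\delta_x\|_{j,k}\le C\ap x^{k'},\qquad|D^jP^0_tf(x)|\le C\ap x^{k'}.
\]
\end{lemma}

\begin{proof}
Write $\tilde S=\tilde S^0$. Since $T\|\tilde b\|_{C^i}\le C_i$ for all $i$, the derivatives of every order of the map $x\mapsto X_T$ and of its inverse are bounded independently of $\Lambda$ and of the noise. Therefore $\tilde S$ is bounded for each norm $\|\cdot\|_{i,k}$, and its adjoint is bounded on each polynomially weighted $C^i$ space, uniformly in $\Lambda$.

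Fix an integer $l>j\beta$, and take $\Lambda$ so large that $lT\le t$. With $B=(1-Q_\eta)\tilde S$, set
\[
u_\Lambda=(\tilde S^l-B^l)S^0_{t-lT}\delta_x=\sum_{i=0}^{l-1}\tilde S^{\,l-1-i}\,Q_\eta\,\tilde SB^iS^0_{t-lT}\delta_x .
\]
The first expression, with \eqref{eq:cut} and \eqref{eq:three}, gives the first of the bounds below. The second expression gives the second:
\[
\|S^0_t\delta_x-u_\Lambda\|_k\le C\Lambda^{-2l}\ap x^{k'},\qquad\|u_\Lambda\|_{2j,k}\le C\Lambda^{2j\beta}\ap x^{k'}.
\]
The interpolation inequality $\|u\|_{j,k}^2\le C\|u\|_k\|u\|_{2j,k}$ now yields
\[
\|u_{2\Lambda}-u_\Lambda\|_{j,k}\le C\Lambda^{j\beta-l}\ap x^{k'}.
\]
Summing over dyadic values of $\Lambda$ proves the first estimate.

For the second, take instead $B=\tilde S(1-Q_\eta)$, and let $g_\Lambda$ be the image of $f$ under the adjoint of
\[
S^0_{t-lT}(\tilde S^l-B^l)=\sum_{i=0}^{l-1}S^0_{t-lT}B^i\tilde S\,Q_\eta\,\tilde S^{\,l-1-i}.
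\]
As before, for some $k'$ we have $\|\ap\cdot^{-k'}(P^0_tf-g_\Lambda)\|_\infty\le C\Lambda^{-2l}$ and $\|\ap\cdot^{-k'}g_\Lambda\|_{C^{2j}}\le C\Lambda^{2j\beta}$. We conclude in the same way, using $\|g\|_{C^j}^2\le C\|g\|_\infty\|g\|_{C^{2j}}$.
\end{proof}

\begin{lemma}[Consistency]\label{lem:cons}
$E_tS^0_t=\OO(\e^q)$ and $S^0_tE_t=\OO(\e^q)$.
\end{lemma}

\begin{proof}
Taylor's formula with integral remainder and the assumptions on the moments of $J$ give
\begin{gather*}
\|(L_\e-L_0)u\|_k\le C\e^q\|u\|_{q+2,k},\\
\|\ap\cdot^{-k}(L^*_\e-L^*_0)g\|_\infty\le C\e^q\|\ap\cdot^{-k}D^{q+2}g\|_\infty.
\end{gather*}
By Lemma~\ref{lem:reg}, for $s>0$ the function $S^0_s\delta_x$ is a Schwartz solution of \eqref{FP}, and $P^0_sf$ is a smooth solution of the dual equation with polynomially bounded derivatives. Hence
\begin{align*}
E_tS^0_t\delta_x&=\int_0^tS^\e_{t-s}(L_\e-L_0)S^0_{t+s}\delta_x\dd s,\\
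(S^0_tE_t)^*f=(P^\e_t-P^0_t)P^0_tf&=\int_0^tP^\e_{t-s}(L^*_\e-L^*_0)P^0_{t+s}f\dd s.
\end{align*}
The first identity is Duhamel's formula in $L^1$. It applies because the generator of $S^\e$ is closed and its domain contains $C_c^\infty$, hence also the Schwartz class, as $b$ grows polynomially. The second is Dynkin's formula, which applies because all moments of $\sup_{s\le t}|X_s|$ are finite by \eqref{eq:exit}. We conclude by Lemma~\ref{lem:reg} and $S^\e_{t-s}=\OO(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Fix an integer $l\ge2\beta$. Let $\tau\in[t_0,2t_0]$ and $s=\tau/l$. We expand
\[
E_\tau=(S^0_s+E_s)^l-(S^0_s)^l
\]
as a sum of products of $l$ factors, each product containing $E_s$ at least once. The product $E_s^l$ is $\OO(\e^2)$ by Lemma~\ref{lem:first}. Every other product contains an adjacent pair $E_sS^0_s$ or $S^0_sE_s$, so it is $\OO(\e^q)$ by Lemma~\ref{lem:cons}. Thus $E_\tau=\OO(\e^q)$, uniformly for $\tau\in[t_0,2t_0]$.

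Any $t\ge t_0$ can be written as $n\tau$ with such a $\tau$. Every measure in the range of $E_\tau$ has zero mass. So, for $\e\le\e_0$, identity \eqref{eq:telescope} and Theorem~\ref{thm:gap} with the weight $V_k$ give
\[
\|E_t\mu\|_k\le C\sum_{i=0}^{n-1}e^{-\gamma it_0}\,\|E_\tau S^0_{(n-1-i)\tau}\mu\|_{V_k}\le C\e^q\|\mu\|_{k'}.
\]
For $\e\in[\e_0,1]$ the estimate follows from $E_t=\OO(1)$. Taking $\mu=\delta_0$ and letting $t\to\infty$ gives the bound on $F_\e-F_0$.
\end{proof}

\section{Examples and sharpness}\label{sec:examples}

\subsection{Confining drifts}

Suppose that $x\cdot b(x)\le C-c|x|^2$ with $c>0$. Let $k>0$, and let $J$ have a finite moment of order $\max\{k,2\}$. By Taylor's formula, the jump part of $L^*_\e\ap x^k$ is at most $C\ap x^{(k-2)_+}$, uniformly in $\e$. So (H3) holds with $V=\ap x^k$ and any $\lambda<ck$.

If $m=d$, then (H1) is trivial. Condition (H2) holds because every smooth curve solves \eqref{eq:X} for some $w$, and Wiener measure has full support. Theorem~\ref{thm:gap} therefore applies to every such drift, whether or not it is a gradient.

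For the double-well drift $b(x)=x-|x|^2x$ and $J$ with all moments, all three theorems apply. Here $\lambda$ is arbitrary, so every rate below that of the local equation is attained for small $\e$. One may take for $J$ the uniform measure on the points $\pm\sqrt{2d}\,e_j$. The nonlocal operator is then the usual finite difference Laplacian with step $\sqrt{2d}\,\e$, acting on measures on $\R^d$, and $q=2$.

\subsection{The kinetic Fokker--Planck equation}

Let $d=2m$, $x=(v,y)$ and $b=(-v-\nabla U(y),v)$. Equation \eqref{NLFP} becomes
\[
\partial_tu+v\cdot\nabla_yu-\nabla U\cdot\nabla_vu=\frac1{\e^2}(J_\e*_vu-u)+\dv_v(vu).
\]
Assume that $U\ge0$ is smooth and that $y\cdot\nabla U\ge c(U+|y|^2)-C$. Since $\partial_{v_j}b=(-e_j,e_j)$, condition (H1) holds. Condition (H2) holds because $(\dot y,y)$ solves \eqref{eq:X}, for some $w$, for every smooth curve $y$. The function
\[
H=1+U(y)+\tfrac14|v|^2+\tfrac14|v+y|^2
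\]
satisfies $b\cdot\nabla H=-\frac12|v|^2-\frac12y\cdot\nabla U\le C-c'H$. For $k\ge1$ we also have $|D_v^2H^k|\le CH^{k-1}$ and $H(v+z,y)\le C\ap z^2H(v,y)$. Hence (H3) holds with $V=H^k$ if $J$ has a finite moment of order $2k$.

With $k=1$, Theorem~\ref{thm:gap} applies to \emph{every} $J$ satisfying \eqref{eq:J}. If $U$ is a polynomial and $J$ has all moments, Theorem~\ref{thm:rate} applies as well.

\subsection{Sharpness}

In the first two remarks, $J=\frac12(\delta_{-\sqrt2}+\delta_{\sqrt2})$.

\begin{remark}[The role of topology]\label{rem:torus}
Consider the kinetic equation with $U=0$, $v\in\R$ and $y\in\R/\mathbb Z$. The analogues of (H1)--(H3) hold, with $V=1+v^2$. However, $v+y$ is constant between jumps, so it stays in the countable set $v_0+y_0+\sqrt2\,\e\mathbb Z$ modulo $1$. For every $\e>0$ there are thus two solutions which remain mutually singular for all time. The form $\theta=\mathrm dv+\mathrm dy$ of Proposition~\ref{prop:inert} is closed here, but it is not exact.
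\end{remark}

\begin{remark}[Measure data]
Condition (B) cannot be dropped from Theorem~\ref{thm:limit}(iii). Let $d=m=1$, and let $b$ be smooth, zero on $[-1,1]$ and equal to $-x$ for $|x|\ge2$. Then (H1)--(H3) hold. The paths from $0$ that stay in $(-1,1)$ end in $\sqrt2\,\e\mathbb Z$, so
\[
\liminf_{\e\to0}\|S^\e_t\delta_0-S^0_t\delta_0\|\ge2\,\Prob\Big(\sup_{s\le t}|Z^0_s|<1\Big)>0 .
\]
The restriction $t\ge t_0>0$ is also necessary, since $S^\e_t\delta_x$ always has an atom of mass at least $e^{-t/\e^2}$.
\end{remark}

\begin{remark}[The exponent $q$]\label{rem:sharp}
Let $d=m=1$ and $b(x)=-x$, and let $m_j$ be the $j$-th moment of $J$. The Fourier formula for the equilibrium in \cite{CT} gives, for fixed $\xi$,
\[
\int e^{i\xi x}F_\e(\mathrm dx)=\exp\Big(-\frac{\xi^2}2-\frac{i\,\e\,m_3\xi^3}{18}+\frac{\e^2m_4\xi^4}{96}+O(\e^3)\Big).
\]
Since $m_4>0$, we have $\|F_\e-F_0\|\ge c\,\e^q$ for small $\e$, for every kernel allowed in Theorem~\ref{thm:rate}.
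\end{remark}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}\small

\bibitem{Allard} W.~K. Allard, An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled, \emph{Proc. Sympos. Pure Math.} 44 (1986).

\bibitem{BC} V. Bally and L. Caramellino, Convergence and regularity of probability laws by using an interpolation method, \emph{Ann. Probab.} 45 (2017).

\bibitem{BQ} V. Bally and Y. Qin, Total variation distance between a jump-equation and its Gaussian approximation, arXiv:2109.11208.

\bibitem{BR} V. Bally and C. Rey, Approximation of Markov semigroups in total variation distance, \emph{Electron. J. Probab.} 21 (2016).

\bibitem{BW} D. Bate and J. Weigt, Alberti representations and rectifiability of metric spaces, arXiv:2501.02948.

\bibitem{CM} J.~A. Ca\~nizo and S. Mischler, Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups, \emph{J. Funct. Anal.} 284 (2023); arXiv:2110.09650.

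\bibitem{CMT} J.~A. Ca\~nizo, S. Mischler and N. Tassi, Self-similarity and diffusive limits for linear kinetic equations: a Wild sum approach, arXiv:2605.24685.

\bibitem{CT} J.~A. Ca\~nizo and N. Tassi, A uniform-in-time nonlocal approximation of the standard Fokker--Planck equation, arXiv:2407.03870.

\bibitem{CP} E. Carlen and \'E. Pardoux, Differential calculus and integration by parts on Poisson space, in \emph{Stochastics, Algebra and Analysis in Classical and Quantum Dynamics}, Kluwer, 1990.

\bibitem{DR} G. De Philippis and F. Rindler, On the structure of $\mathcal A$-free measures and applications, \emph{Ann. of Math.} 184 (2016).

\bibitem{DEMS} A. Durmus, A. Enfroy, \'E. Moulines and G. Stoltz, Uniform minorization condition and convergence bounds for discretizations of kinetic Langevin dynamics, arXiv:2107.14542.

\bibitem{HM} M. Hairer and J.~C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011.

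\bibitem{HP} M. Hairer and N.~S. Pillai, Regularity of laws and ergodicity of hypoelliptic SDEs driven by rough paths, \emph{Ann. Probab.} 41 (2013).

\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.

\bibitem{KL} G. Keller and C. Liverani, Stability of the spectrum for transfer operators, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 28 (1999).

\bibitem{KM} V. Konakov and E. Mammen, Local limit theorems for transition densities of Markov chains converging to diffusions, \emph{Probab. Theory Related Fields} 117 (2000).

\bibitem{Kulik1} A.~M. Kulik, Exponential ergodicity of the solutions to SDE's with a jump noise, \emph{Stochastic Process. Appl.} 119 (2009).

\bibitem{Kulik2} A.~M. Kulik, Absolute continuity and convergence in variation for distributions of functionals of Poisson point measure, arXiv:0803.2389.

\bibitem{MSH} J.~C. Mattingly, A.~M. Stuart and D.~J. Higham, Ergodicity for SDEs and approximations: locally Lipschitz vector fields and degenerate noise, \emph{Stochastic Process. Appl.} 101 (2002).

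\bibitem{MT} S. Mischler and I. Tristani, Uniform semigroup spectral analysis of the discrete, fractional and classical Fokker--Planck equations, \emph{J. \'Ec. polytech. Math.} 4 (2017).

\bibitem{Norris} J. Norris, Simplified Malliavin calculus, in \emph{S\'eminaire de Probabilit\'es XX}, Springer, 1986.

\bibitem{NS} I. Nourdin and T. Simon, On the absolute continuity of L\'evy processes with drift, \emph{Ann. Probab.} 34 (2006).

\bibitem{Porretta} A. Porretta, Decay rates of convergence for Fokker--Planck equations with confining drift, arXiv:2210.11090.

\bibitem{Rey} C. Rey, H\"ormander properties of discrete-time Markov processes, arXiv:2401.01167.

\bibitem{Stein} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Tassi} N. Tassi, Time asymptotics and scaling limits for a nonlocal Fokker--Planck equation with heavy-tailed kernel, arXiv:2602.00375.

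\end{thebibliography}
\end{document}
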